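\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\EXP}{\mathrm{EXP}}
\newcommand{\SZK}{\mathrm{SZK}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\coAM}{\mathrm{coAM}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Zero Knowledge against No-Signaling Provers:\\ Three Are Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

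\begin{document}
\maketitle

\begin{abstract}
  Two provers who cannot communicate can prove any $\NP$ statement in zero knowledge
  without computational assumptions.
  The soundness of the standard protocols, however, also assumes
  that the provers obey classical or quantum physics.
  Cr\'epeau, Massenet, Salvail, Stinchcombe and Yang (ITC 2020)
  asked for a zero-knowledge protocol that is sound against all no-signaling provers,
  so that its soundness rests on relativity alone.

  We determine how many provers this takes.
  Relativistic protocols with two provers and any polynomial number of rounds
  recognize exactly $\SZK$, the class having statistical zero-knowledge proofs with one prover.
  With three provers, $\NP$ has one-round statistical zero-knowledge proofs
  with efficient classical honest provers
  and soundness error exponentially close to $1/2$.
  The constant $1/2$ is optimal unless the polynomial hierarchy collapses.
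  With more rounds, three provers prove all of $\PSPACE$ with exponentially small error.
  Seven provers achieve the same
  even against verifiers who ignore the timing of the protocol.
\end{abstract}

\section{Introduction}

\subsection{Background}

A zero-knowledge proof~\cite{GMR89} convinces a verifier that a statement is true
and tells it nothing else.
If both soundness and zero knowledge are to hold unconditionally,
a single prover is confined to the class $\SZK$.
This class lies in $\AM\cap\coAM$~\cite{For87,AH91},
so it does not contain $\NP$ unless the polynomial hierarchy collapses~\cite{BHZ87}.
Ben-Or, Goldwasser, Kilian and Wigderson~\cite{BGKW88} overcame this limitation
by adding a second prover who cannot talk to the first.

Such a separation can be enforced physically:
put the provers far apart and require answers
before light can travel between them~\cite{Ken99}.
Zero-knowledge proofs of this \emph{relativistic} kind
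have been carried out in the laboratory~\cite{ABC+21}.
Distance does not prevent provers from sharing entanglement,
and protocols that withstand entanglement were given by
Chailloux and Leverrier~\cite{CL17} and Cr\'epeau et al.~\cite{CMSSY20} for $\NP$,
and in \cite{CFGS18,GSY19} for much larger classes.
Their analyses assume quantum mechanics.
All that distance itself guarantees is that the provers are \emph{no-signaling}:
the answers of any group of provers carry no information
about the questions put to the others.

Soundness against no-signaling provers is by itself no obstacle to proving hard statements.
Two provers and one round give $\PSPACE$~\cite{IKM09,Ito10},
and polynomially many provers give $\EXP$~\cite{KRR14}.
The difficulty is to combine it with zero knowledge.
Cr\'epeau and Yang~\cite{CY19} observed that the simulators of several protocols
can be arranged to be no-signaling,
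in which case cheating provers can simply run the simulator.
For commitments, Fehr and Fillinger~\cite{FF15} constructed a three-prover scheme
that is binding against no-signaling provers,
and ruled out two-prover schemes that have one round or are perfectly hiding.
Their scheme does not directly yield zero knowledge.
It is opened by two provers,
and a cheating verifier can ask these two to open different commitments.

Cr\'epeau, Massenet, Salvail, Stinchcombe and Yang~\cite[Section~6]{CMSSY20}
asked whether their two-prover and three-prover protocols for $\NP$
have a variant that is both zero-knowledge and sound against no-signaling provers.
We take up the question for arbitrary protocols.
We are not aware of an earlier unconditional construction with a constant number of provers,
or of a general impossibility result even for two.

\subsection{Our results}

We work with relativistic protocols.
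Such a protocol comes with a \emph{schedule},
which says which exchanges of messages lie in the past of which others.
The verifier and the cheating provers are bound by the same schedule.
This covers all one-round protocols,
all protocols with isolated provers and a nonadaptive verifier,
and protocols in which information travels between the sites with a delay.
Definitions are in Section~\ref{sec:prelim}.
Soundness always means soundness against no-signaling provers.

First, a second prover is of no use.

\begin{theorem}\label{thm:two}
  A language has a two-prover honest-verifier statistical zero-knowledge proof system,
  with some schedule and with completeness $c$ and soundness error $s\le c-1/\poly$,
  if and only if it is in $\SZK$.
\end{theorem}

A third prover changes the picture.
Call a cheating verifier \emph{scheduled} if it respects the schedule.
In one round, this means that it chooses its questions arbitrarily
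but before seeing any answer.

\begin{theorem}\label{thm:three}
  Let $\lambda$ be a polynomial.
  Every language in $\NP$ has a three-prover one-round proof system
  with completeness $1$ and soundness error $1/2+2^{-\lambda}$
  that can be simulated online with error $2^{-\lambda}$ for all scheduled verifiers.
  The honest provers are classical and run in polynomial time given a witness.
  Every language in $\PSPACE$ has such a proof system
  if one of the three isolated provers is allowed
  unbounded time and polynomially many rounds.
\end{theorem}

The soundness error cannot be improved within one round.

\begin{theorem}\label{thm:half}
  Suppose that $L$ has a three-prover one-round proof system
  that is statistical zero-knowledge for scheduled verifiers,
  with completeness $c$ and soundness error $s\le c/2-1/\poly$.
  Then $L\in\coAM$.
\end{theorem}

Honest provers with synchronized clocks can hold the verifier to the schedule.
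Without clocks they face an \emph{asynchronous} verifier,
which may question the provers in any order and use every answer it has seen.
A constant number of provers still suffices.

\begin{theorem}\label{thm:seven}
  Let $\lambda$ be a polynomial.
  Every language in $\PSPACE$ has a proof system with seven isolated provers,
  completeness $1$ and soundness error $1/2+2^{-\lambda}$
  that can be simulated online with error $2^{-\lambda}$ for all asynchronous verifiers.
  The honest provers are classical,
  and for a language in $\NP$ they run in polynomial time given a witness.
\end{theorem}

The protocols of Theorems~\ref{thm:three} and~\ref{thm:seven}
can be repeated $t$ times in sequence with fresh randomness.
Conditioned on the earlier repetitions, the strategy in the next one is no-signaling,
even if the provers communicate in between.
Hence the soundness error becomes $(1/2+2^{-\lambda})^t$,
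while the simulation error is at most $t2^{-\lambda}$.

Theorem~\ref{thm:two} follows the method of building a prover from the simulator
and measuring its quality by entropies~\cite{For87,AH91,GV99},
which Mahmoody and Xiao~\cite{MX13} also applied to zero-knowledge PCPs.
Here the provers we build must be \emph{exactly} no-signaling.
To achieve this we use Ito's observation~\cite{Ito10} that for two provers
the no-signaling equations may be relaxed to inequalities,
and we extend it to all two-prover schedules.
For one round, related statements appear in \cite{Hol09,LW16}.

Theorem~\ref{thm:three} exploits the failure of such a correction for three provers.
There is an exponentially rare event in which the answers of two provers reveal the witness.
A cheating verifier almost never brings it about.
Cheating provers cannot avoid it,
because it is invisible to each of the two pairs of provers that the verifier checks.
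The other ingredients are line-point zero knowledge~\cite{DIO21,YSWW21},
pairwise independent masks as in \cite{CY19},
and the fact, used in \cite{FF15},
that two provers together cannot guess the question of the third.
Theorem~\ref{thm:seven} adds the classical process without causal order
of Ara\'ujo, Feix, Baumeler and Wolf~\cite{BW16}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} sets up the model and lists the known results we need.
Section~\ref{sec:two} derives Theorem~\ref{thm:two} from a rounding lemma,
which is proved in Section~\ref{sec:rounding}.
Sections~\ref{sec:three}, \ref{sec:half} and~\ref{sec:seven}
prove Theorems~\ref{thm:three}, \ref{thm:half} and~\ref{thm:seven}.
Section~\ref{sec:conclusion} describes what the results leave open.

\section{Preliminaries}\label{sec:prelim}

Distance between distributions means total variation distance.
Entropy $\Ent$ is measured in bits, and $y^+=\max(y,0)$.

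\subsection{Definitions on strategies and games}

A \emph{schedule} for $k$ provers is a finite partially ordered set $E$
partitioned into $k$ chains, one for each prover.
An element $e\in E$ is an \emph{exchange},
in which that prover receives a question $q_e\in\bits^l$ and returns an answer $a_e\in\bits^l$.
The relation $f<e$ means that information can travel from $f$ to $e$.
The provers are \emph{isolated} if exchanges in different chains are incomparable.
A \emph{one-round} schedule has isolated provers with one exchange each.

An \emph{ideal} is a downward closed subset of $E$.
A \emph{step} is a pair $(I,e)$ with $e\notin I$ such that $I$ and $I\cup\{e\}$ are ideals.
A \emph{history} on an ideal $I$ is a family $h=(q_e,a_e)_{e\in I}$.
For a step $(I,e)$, we write $h\cdot_e(q,a)$ for the extension of $h$ by $(q_e,a_e)=(q,a)$.
A \emph{no-signaling strategy} is a nonnegative function $p$ on histories such that
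\begin{equation}\label{eq:ns}
  p(\emptyset)=1,\qquad \sum_a p\bigl(h\cdot_e(q,a)\bigr)=p(h)
\end{equation}
for all steps $(I,e)$, histories $h$ on $I$ and questions $q$.
The number $p(h)$ is the probability of the answers in $h$ given the questions in $h$.
Equation~\eqref{eq:ns} says that this probability
does not depend on the questions outside $I$.
For one round this is the usual definition.

In a \emph{game}, the verifier picks uniform coins $\rho\in\bits^l$
and computes each $q_e$ from $\rho$ and $(a_f)_{f<e}$.
It accepts or rejects according to its \emph{view} $(\rho,(a_e)_{e\in E})$.
For an ideal $I$, the pair $(\rho,(a_e)_{e\in I})$ determines a history $h$ on $I$,
and against the strategy $p$ it occurs with probability
\begin{equation}\label{eq:view}
  2^{-l}p(h).
\end{equation}

\subsection{Definitions on zero-knowledge proof systems}

A \emph{proof system} for $L$ computes from the input $x$, in polynomial time,
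a schedule and circuits for the verifier of a game.
It has \emph{completeness} $c$ if for $x\in L$
a designated honest no-signaling strategy is accepted with probability at least $c$.
It has \emph{soundness error} $s$ if for $x\notin L$
every no-signaling strategy is accepted with probability at most $s$.
Both $c$ and $s$ are computable in time polynomial in $|x|$.
In our constructions, the honest provers are classical machines
that share randomness and never communicate.

A \emph{scheduled} cheating verifier chooses $q_e$ as an arbitrary function
of its inputs, its coins and $(a_f)_{f<e}$.
An \emph{asynchronous} verifier, which we consider only with isolated provers,
interleaves the chains adaptively and may base each question on all answers received so far.

A proof system is \emph{statistical zero-knowledge} for a class of verifiers
if every polynomial-time verifier in the class has a probabilistic polynomial-time simulator
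whose output, for all $x\in L$ and all auxiliary inputs,
is within negligible distance of that verifier's view.
\emph{Honest-verifier} zero knowledge asks this only of the prescribed verifier.
Our constructions have a stronger property.
A proof system can be \emph{simulated online with error $\varepsilon$}
if one probabilistic polynomial-time machine, given only $x\in L$,
can replace all the provers
and change the view of any verifier in the class, even an unbounded one,
by at most $\varepsilon$.

\subsection{Known results}

The class $\SZK$ is the same for honest and for cheating verifiers~\cite{GSV98}.
Languages with constant-round interactive proofs are in $\AM$~\cite{GS86,BM88}.
For every polynomial $t$, every language in $\PSPACE$ has a public-coin interactive proof
with perfect completeness and soundness error $2^{-t}$~\cite{LFKN92,Sha92}.
We also use the following two statements.

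\begin{theorem}[Goldreich and Vadhan~\cite{GV99}]\label{thm:ed}
  The following promise problem has a statistical zero-knowledge proof.
  Given circuits sampling distributions $X$ and $Y$,
  accept if $\Ent(X)\ge\Ent(Y)+1$ and reject if $\Ent(Y)\ge\Ent(X)+1$.
\end{theorem}

\begin{lemma}[Ito~{\cite[proof of Claim~1]{Ito10}}]\label{lem:ito}
  Let $\mu$ and $\mu'$ be nonnegative vectors with the same sum.
  Let $M$ be a nonnegative matrix whose row sums are at most $\mu$
  and whose column sums are at most $\mu'$.
  Then some matrix $M'\ge M$ has row sums exactly $\mu$ and column sums exactly $\mu'$.
\end{lemma}

Indeed, the vectors of row deficits and column deficits have the same sum.
If it is positive, add to $M$ their outer product divided by this sum.

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

Fix a two-prover game.
An ideal is determined by the sizes of its intersections with the two chains,
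so there are at most $2(|E|+1)^2$ steps.
Let $N$ be the number of steps plus one.

Let $Z=(\rho,(a_e)_{e\in E})$ be a random view with an arbitrary distribution.
Let $T_I$ be the history that it determines on $I$,
and let $\acc(Z)$ be the probability that it is accepted.
Define
\[
  \Delta_0=l-\Ent(\rho),\qquad
  \Delta_{I,e}=\Ent(a_e\mid T_I,q_e)-\Ent(a_e\mid T_I,\rho),\qquad
  \Delta(Z)=\Delta_0+\sum_{(I,e)}\Delta_{I,e},
\]
where the sum is over all steps.
Every term is nonnegative, because $q_e$ is a function of $(T_I,\rho)$.
The term $\Delta_{I,e}$ measures what $a_e$ reveals about the coins
beyond what $T_I$ and $q_e$ reveal.

\begin{lemma}\label{lem:rounding}
  Some no-signaling strategy is accepted with probability at least
  $\acc(Z)-\sqrt{N\Delta(Z)}$.
\end{lemma}

We prove Theorem~\ref{thm:two} assuming this lemma.
A single-prover proof is a two-prover proof with one empty chain,
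which gives the ``if'' direction.

For the converse, let $\gamma\le c-s$ be an inverse polynomial,
let $Z$ be the output of the honest-verifier simulator on input $x$,
and put $t=\lceil12N/\gamma^2\rceil$.
We may assume that $Z$ always has the format of a view.

Suppose that $x\in L$.
In the real view $\rho$ is uniform.
By \eqref{eq:view}, the probability that $a_e=a$ given $\rho$ and $T_I=h$
is $p(h\cdot_e(q_e,a))/p(h)$, which depends on $\rho$ only through $q_e$.
So the real view has $\Delta=0$.
Distributions on strings of polynomial length at negligible distance
have negligibly different entropies.
Thus, for all long enough $x\in L$,
\[
  \acc(Z)\ge c-\gamma/8\quad\text{and}\quad\Delta(Z)\le1/t.
\]
Suppose that $x\notin L$.
Lemma~\ref{lem:rounding} gives $\acc(Z)-\sqrt{N\Delta(Z)}\le c-\gamma$, and hence
\[
  \acc(Z)<c-\gamma/2\quad\text{or}\quad\Delta(Z)\ge\gamma^2/(4N)\ge3/t.
\]

Write each conditional entropy in $\Delta(Z)$ as a difference of two entropies.
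By concatenating independent samples for the terms of each sign,
we obtain efficiently samplable $X$ and $Y$ with $\Delta(Z)=\Ent(Y)-\Ent(X)$.
Let $X'$ consist of $t$ independent copies of $X$ and two uniform bits,
and let $Y'$ consist of $t$ independent copies of $Y$.
Then $\Ent(X')-\Ent(Y')=2-t\Delta(Z)$.

The single-prover verifier first estimates $\acc(Z)$ to within $\gamma/8$ by sampling,
and rejects if the estimate is below $c-\gamma/4$.
Otherwise it runs the protocol of Theorem~\ref{thm:ed} on $(X',Y')$.
By the two displays, this is an honest-verifier statistical zero-knowledge proof for $L$,
once finitely many inputs are handled by a table.
Therefore $L\in\SZK$. \qed

\section{Turning a simulator into two no-signaling provers}\label{sec:rounding}

To prove Lemma~\ref{lem:rounding}, we first relax \eqref{eq:ns}.
A \emph{substrategy} is a nonnegative function $\sigma$ on histories such that
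\[
  \sigma(\emptyset)\le1,\qquad \sum_a\sigma\bigl(h\cdot_e(q,a)\bigr)\le\sigma(h)
\]
for all steps $(I,e)$, histories $h$ on $I$ and questions $q$.

\begin{claim}\label{claim:complete}
  On a two-prover schedule, every substrategy $\sigma$
  satisfies $\sigma\le p$ for some no-signaling strategy $p$.
\end{claim}

\begin{proof}
  Put $p(\emptyset)=1$, and define $p$ on the histories on an ideal $J$ by induction on $|J|$.
  We must ensure $p\ge\sigma$, and \eqref{eq:ns} for the step $(J\setminus\{e\},e)$
  whenever $e$ is maximal in $J$.
  Since $E$ is a union of two chains, $J$ has at most two maximal elements.

  Suppose that $e$ is the only one.
  For each history $h$ on $J\setminus\{e\}$ and each $q$,
  we have $\sum_a\sigma(h\cdot_e(q,a))\le\sigma(h)\le p(h)$.
  Increase one term until the sum is $p(h)$, and take the resulting terms as the values of $p$.

  Suppose that there are two, $e$ and $f$.
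  Fix a history $h$ on $J\setminus\{e,f\}$ and questions $q,q'$, and put
  \[
    M(a,a')=\sigma\bigl(h\cdot_e(q,a)\cdot_f(q',a')\bigr),\qquad
    \mu(a)=p\bigl(h\cdot_e(q,a)\bigr),\qquad
    \mu'(a')=p\bigl(h\cdot_f(q',a')\bigr).
  \]
  By induction, $\mu$ and $\mu'$ both have sum $p(h)$.
  Row $a$ of $M$ has sum at most $\sigma(h\cdot_e(q,a))\le\mu(a)$,
  and the columns are bounded by $\mu'$ in the same way.
  Take the entries of the matrix $M'$ of Lemma~\ref{lem:ito} as the values of $p$.
  Each history on $J$ belongs to exactly one such matrix, so $p$ is well defined.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rounding}]
  For each step, consider the conditional distributions
  \[
    \phi_{I,e}(a\mid h,q)=\Pr[a_e=a\mid T_I=h,\ q_e=q],\qquad
    \psi_{I,e}(a\mid h,\rho)=\Pr[a_e=a\mid T_I=h,\ \rho],
  \]
  chosen arbitrarily when the condition has probability zero.
  Put $\sigma(\emptyset)=1$.
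  For a history $h=(q_e,a_e)_{e\in J}$ on a nonempty ideal $J$, put
  \[
    \sigma(h)=\min_{(I,e)\,:\,I\cup\{e\}=J}\ \sigma(h|_I)\,\phi_{I,e}(a_e\mid h|_I,q_e).
  \]
  Then $\sigma(h\cdot_e(q,a))\le\sigma(h)\phi_{I,e}(a\mid h,q)$ for every step,
  so $\sigma$ is a substrategy.
  Let $p\ge\sigma$ be given by Claim~\ref{claim:complete}.

  Fix a view in the support of $Z$, let $\pi$ be its probability,
  and consider the $N$ ratios
  \[
    r_0=\frac{2^{-l}}{\Pr[\rho]},\qquad
    r_{I,e}=\frac{\phi_{I,e}(a_e\mid T_I,q_e)}{\psi_{I,e}(a_e\mid T_I,\rho)}.
  \]
  The value $\sigma(T_E)$ is the product of the $\phi$'s
  along some sequence of steps from $\emptyset$ to $E$.
  By the chain rule, $\pi$ is $\Pr[\rho]$ times the product of the $\psi$'s
  along the same sequence.
  With $r$ ranging over all $N$ ratios, we get
  \[
    \frac{2^{-l}p(T_E)}{\pi}\ \ge\ \prod_r\min(1,r)\ \ge\ 1-\sum_r(1-r)^+ .
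  \]
  Multiply by $\pi$ and sum over the accepted views.
  By \eqref{eq:view}, $p$ is accepted with probability at least
  $\acc(Z)-\sum_r\EE(1-r)^+$.

  Now $\EE(1-r_{I,e})^+$ is the expected distance between
  $\psi_{I,e}(\cdot\mid T_I,\rho)$ and $\phi_{I,e}(\cdot\mid T_I,q_e)$.
  The expected relative entropy of the first with respect to the second is $\Delta_{I,e}$.
  The inequalities of Pinsker and Jensen give $\EE(1-r_{I,e})^+\le\sqrt{\Delta_{I,e}}$.
  Likewise $\EE(1-r_0)^+\le\sqrt{\Delta_0}$.
  By the Cauchy--Schwarz inequality, the total is at most $\sqrt{N\Delta(Z)}$.
\end{proof}

\begin{remark}
  Claim~\ref{claim:complete} also rules out multi-round two-prover commitments
  that are only statistically hiding, the case left open in \cite[Section~4.3]{FF15}.
  Let $p_0$ and $p_1$ be the strategies by which two isolated provers commit to $0$ and $1$
  and then open in one last exchange each.
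  Suppose that in the commit phase the two views of every asynchronous verifier
  are within distance $\varepsilon$.
  Cheating provers are told which bit to open as their last question.
  On histories of the commit phase define
  \[
    d(h)=\max\Bigl\{(p_1(h)-p_0(h))^+,\ \max_{e,q}\sum_a d\bigl(h\cdot_e(q,a)\bigr)\Bigr\},
  \]
  where $e$ ranges over the next exchanges of that phase, if any.
  The maximizing choices describe a verifier whose two views are at distance $d(\emptyset)$,
  so $d(\emptyset)\le\varepsilon$.
  Let $\sigma=p_0+d\ge\max(p_0,p_1)$ in the commit phase.
  On the other histories, let $\sigma=p_b$ if all opening questions so far equal $b$,
  and $\sigma=0$ if they differ.
  Then $\sigma/(1+\varepsilon)$ is a substrategy.
  So a single no-signaling strategy opens either bit
  with at least $1/(1+\varepsilon)$ times the honest success probability.
\end{remark}

\section{A protocol with three provers}\label{sec:three}

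We first describe a scheme with three roles $P$, $Q$ and $R$ and two indices $i,j\in\bits^b$.
Theorems~\ref{thm:three} and~\ref{thm:seven} differ in how the indices are chosen.
Let $K$ be the field with $2^{b+\lambda+1}$ elements,
and identify $\bits^b$ with an $\FF_2$-subspace of $K$.

\subsection{Witnesses as lines}

Take a public-coin interactive proof for $L$ with perfect completeness
and soundness error at most $1/|K|$.
In round $t\in\{1,\dots,r\}$, its verifier sends a uniform string $\beta_t$
and its prover replies with $w_t$.
For $L\in\NP$ we take $r=1$, with $\beta_1$ empty and $w_1$ a witness.
Append to $w_r$ the wire values of the verifier's decision circuit.
Acceptance is then expressed by equations $f_1(w)=\dots=f_m(w)=0$ of degree at most two
in $w=(w_1,\dots,w_r)\in\FF_2^n$, computable from $x$ and $\beta=(\beta_1,\dots,\beta_r)$.
We include the equation $y^2+y=0$ for each variable $y$,
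so that every solution over $K$ is Boolean.

Let $F(Y,X)=(X^2f_1(Y/X),\dots,X^2f_m(Y/X))$,
a tuple of quadratic forms in $n+1$ variables.
A point $(y',y'')\in K^n\times K^m$ is \emph{valid at} $z\in K$ if $y''=F(y',z)$.
A \emph{line} is a polynomial in $X$ of degree at most one with coefficients in $K^{n+m}$.
We split the coordinates into $r$ \emph{blocks}:
block $t$ consists of the coordinates of $w_t$,
and block $r$ also contains the last $m$ coordinates.

The following observation is the basis of \cite{DIO21,YSWW21}.
For $\xi,w\in K^n$, the coefficient of $X^2$ in $F(\xi+Xw,X)$ is $(f_1(w),\dots,f_m(w))$.
This has two consequences.
\begin{enumerate}[(L1)]
\item
  If $w$ is a solution and $\xi$ is uniform, then
  $\ell(X)=\bigl(\xi+Xw,\ F(\xi+Xw,X)\bigr)$ is a line,
  and for every $z$ the point $\ell(z)$ is uniform among the points valid at $z$.
\item
  If the first $n$ coordinates of a line $C$ are $\xi+Xw$ and $w$ is not a solution,
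  then $C(z)$ is valid at $z$ for at most two values of $z$.
\end{enumerate}

\subsection{The basic scheme}

The honest provers share two independent uniform lines $g_0,g_1$.
\begin{itemize}
\item
  $P$ receives $z\in K$ and sends $G_0=g_0(z)$ and $G_1=g_1(z)$.
\item
  $Q$ sends the line $A=g_0+ig_1$.
\item
  $R$ receives $\beta_1,\dots,\beta_r$ one at a time and runs the honest single prover.
  It sends the line $B=g_0+jg_1+\ell$, where $\ell$ is as in (L1),
  answering $\beta_t$ with block $t$.
\end{itemize}
The verifier accepts if both of the following hold:
\begin{align}
  &A(z)=G_0+iG_1, \label{eq:checkQ}\\
  &B(z)+G_0+jG_1\text{ is valid at }z. \label{eq:checkR}
\end{align}
Since $K$ has characteristic two, the honest point in \eqref{eq:checkR} is $\ell(z)$.
So the completeness is $1$.

In both of our protocols the roles are played by disjoint sets of isolated provers,
and all questions of the honest verifier are uniform and independent.
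The line $A$ is computed from the answers of $Q$.
Block $t$ of $B$ is computed from answers of $R$
in exchanges that neither carry nor follow $\beta_{t+1}$.
The next lemma refers to this setting.

\begin{lemma}\label{lem:sound}
  Let $x\notin L$, and fix a no-signaling strategy. Suppose that
  \begin{enumerate}[(a)]
  \item
    the messages exchanged with $P$ and $Q$ determine $i$,
    and $j$ is uniform and independent of them;
  \item
    the messages exchanged with $P$ and $R$ determine $j$,
    and $i$ is uniform and independent of them.
  \end{enumerate}
  Then the verifier accepts with probability at most $1/2+2^{-\lambda}$.
\end{lemma}

\begin{proof}
  Let $\eta$ be the acceptance probability.
  By (a), the event $i=j$ has probability $2^{-b}$
  and is independent of the event \eqref{eq:checkQ}.
  By (b), it is also independent of the event \eqref{eq:checkR}.
  So, given $i=j$, each check fails with probability at most $1-\eta$.
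  If $i=j$ and both checks pass, then the line $C=A+B$ has a valid value at $z$.
  Hence
  \[
    \Pr[C(z)\text{ is valid at }z]\ \ge\ 2^{-b}(2\eta-1).
  \]

  We now bound this probability from above.
  By \eqref{eq:ns}, the distribution of the first $t$ blocks of $C$ given $(z,\beta)$
  depends only on $\beta_1,\dots,\beta_t$.
  Let $w$ be the coefficient of $X$ in the first $n$ coordinates of $C$.
  A single prover can sample the blocks of $C$ as the strings $\beta_t$ arrive
  and reply with the corresponding parts of $w$, sending zeros for a part that is not Boolean.
  This prover is accepted whenever $w$ is a solution,
  so $w$ is a solution with probability at most $1/|K|$.
  Moreover, $z$ is uniform and independent of $(\beta,C)$.
  By (L2), the probability that $w$ is not a solution and $C(z)$ is valid is at most $2/|K|$.
  Thus $2^{-b}(2\eta-1)\le3/|K|$, which gives $\eta\le1/2+3\cdot2^{-\lambda-2}$.
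\end{proof}

For zero knowledge, consider a verifier that chooses the indices itself.
Adaptively and in any order, it may give $z$ to $P$, give $i$ to $Q$,
and give $j$ and then $\beta_1,\dots,\beta_r$ to $R$.
A \emph{collision} occurs when it names the second index and this equals the first.

\begin{lemma}\label{lem:sim}
  There is a probabilistic polynomial-time machine that, given only $x\in L$,
  answers every such verifier with exactly the honest distribution
  until a collision occurs.
\end{lemma}

\begin{proof}
  First fix $z$, $\beta$ and $i\ne j$.
  The pair $(G_0,G_1)$ is in linear bijection with $(U,W)=(G_0+iG_1,\,G_0+jG_1)$.
  The lines $g_0+ig_1$ and $g_0+jg_1$ are uniform, independent, and independent of $\ell$.
  By (L1), the honest answers therefore have the following distribution:
  \begin{equation}\label{eq:ideal}
    A,\ B\text{ uniform lines},\quad y\text{ uniform and valid at }z,\quad
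    U=A(z),\quad W=B(z)+y,
  \end{equation}
  with $A$, $B$ and $y$ independent.
  This description does not involve $w$.

  The joint distribution of the honest answers to the questions asked so far
  does not depend on the questions still to come.
  So at each move the machine may fill in the missing questions arbitrarily subject to $i\ne j$,
  and sample the next answer from \eqref{eq:ideal} conditioned on its earlier answers.

  This can be done efficiently.
  Before $z$ is asked, all answers are uniform.
  When $z$ is asked, the machine samples $y$ and the unsent parts of $A$ and $B$,
  computes $(G_0,G_1)$, and discards these samples.
  After that, $A$ is uniform subject to $A(z)=U$,
  and $B$ is independently uniform subject to the validity of $B(z)+W$.
  The latter means that the unsent ones among the first $n$ coordinates of $B$ are uniform,
  and that the last $m$ are then uniform with prescribed values at $z$.
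  These last coordinates are needed only when all of $\beta$ is known.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
  Let $b=\lambda$, and let one prover play each role.
  The honest provers share an additional uniform $\alpha\in\bits^b$,
  which $P$ includes in its answer.
  The verifier sends a uniform $u\in\bits^b$ to $Q$,
  and sends a uniform $v\in\bits^b$ to $R$ together with $\beta_1$.
  The indices are
  \[
    i=u,\qquad j=v+\alpha,
  \]
  where the verifier uses the value of $\alpha$ reported by $P$.
  For $L\in\NP$ the protocol has one round.

  Under any no-signaling strategy, $v$ is independent of the messages exchanged with $P$ and $Q$,
  and these include $u$ and $\alpha$.
  Likewise $u$ is independent of the messages exchanged with $P$ and $R$,
  and these include $v$ and $\alpha$.
  So Lemma~\ref{lem:sound} applies.

  A scheduled verifier chooses $u$ and $v$ without seeing any answer.
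  The simulator picks a uniform $\alpha$, gives up if $u=v+\alpha$,
  and otherwise uses Lemma~\ref{lem:sim}.
  It gives up with probability $2^{-\lambda}$ and is exact otherwise.
\end{proof}

\begin{remark}
  For $L\in\NP$, the protocol is perfect zero-knowledge
  if the simulator may run in expected polynomial time
  and the provers use the lexicographically first witness.
  Choose $\lambda$ larger than the witness length.
  When $u=v+\alpha$, the simulator finds that witness by exhaustive search
  and runs the honest provers.
\end{remark}

\section{Optimality of the soundness error}\label{sec:half}

Let $\sigma$ assign to every triple of questions $q$
a distribution $\sigma(q)$ on triples of answers.
For $S\subseteq\{1,2,3\}$, let $\sigma_S(q)$ be its marginal on $S$.
Call $\sigma$ \emph{$\varepsilon$-consistent}
if $\sigma_S(q)$ and $\sigma_S(q')$ are within distance $\varepsilon$
whenever $q$ and $q'$ agree on $S$.
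Holden and Kalai~\cite{HK20} turn nearly perfect relaxed strategies for $k$ provers
into no-signaling ones of value $2^{-O(k^2)}$.
The next lemma obtains the factor $1/2$ for three provers from $\varepsilon$-consistency.

\begin{lemma}\label{lem:half}
  Let $0<\varepsilon<1/9$.
  If an $\varepsilon$-consistent $\sigma$ is accepted with probability $\eta$
  in a three-prover one-round game,
  then some no-signaling strategy is accepted with probability at least $\eta/2-9\varepsilon$.
\end{lemma}

\begin{proof}
  To \emph{trim} a measure to a target marginal,
  scale it down over each point at which its marginal exceeds the target, until the two agree there.
  If the measure is dominated by a distribution
  whose marginal is within $\varepsilon'$ of the target,
  then trimming removes mass at most $\varepsilon'$.

  In this proof, $i,j,k$ denote distinct provers.
  Let $\mu_i$ be $\sigma_i$ evaluated at $q_i$, with the other questions set to zero.
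  Take $\sigma_{ij}$ at $(q_i,q_j)$ with the third question set to zero,
  trim it to $\mu_i$ and to $\mu_j$, and apply Lemma~\ref{lem:ito}.
  The result is a distribution $\mu_{ij}$ that depends only on $(q_i,q_j)$
  and has marginals $\mu_i$ and $\mu_j$.
  It is within $2\varepsilon$ of the distribution we started from,
  and so within $3\varepsilon$ of $\sigma_{ij}(q)$ for every $q_k$.

  Now fix $q$ and put $\delta=9\varepsilon$.
  Trim $\sigma(q)$ to the three distributions $\mu_{ij}$ in turn,
  and scale the result down to mass exactly $1-\delta$.
  This gives a distribution $M$ with $(1-\delta)M\le\sigma(q)$ and $(1-\delta)M_{ij}\le\mu_{ij}$.
  Hence there are distributions $D_{ij}$ and $D_i$ with
  \[
    \mu_{ij}=(1-\delta)M_{ij}+\delta D_{ij},\qquad \mu_i=(1-\delta)M_i+\delta D_i,
  \]
  and the marginals of $D_{ij}$ are $D_i$ and $D_j$.
  Define $p(q)$ by
  \[
    (2-\delta)\,p(q)=(1-\delta)^2\bigl(M+M_1\otimes M_2\otimes M_3\bigr)
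      +\delta(1-\delta)\sum_{\{i,j\}}D_{ij}\otimes M_k
      +\delta^2D_1\otimes D_2\otimes D_3 .
  \]
  The marginal of the right-hand side on $\{i,j\}$ is
  \begin{multline*}
    (1-\delta)^2(M_{ij}+M_i\otimes M_j)
    +\delta(1-\delta)(D_{ij}+D_i\otimes M_j+M_i\otimes D_j)+\delta^2D_i\otimes D_j\\
    =(1-\delta)\mu_{ij}+\mu_i\otimes\mu_j .
  \end{multline*}
  It has mass $2-\delta$ and depends only on $(q_i,q_j)$.
  So $p$ is a no-signaling strategy.
  The measures $(1-\delta)M$ give average weight at least $\eta-\delta$ to accepted answers,
  and $p(q)\ge\frac{1-\delta}{2}\cdot(1-\delta)M$.
  So $p$ is accepted with probability at least $(1-\delta)(\eta-\delta)/2\ge\eta/2-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
  Let $s\le c/2-\gamma$ with $\gamma$ an inverse polynomial, and put $\varepsilon=\gamma/20$.
  Consider the verifier that sends its auxiliary input $q$ as the questions.
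  On every input $x$, its simulator defines an efficiently samplable family $\sigma$.
  Let $\eta$ be the probability that the honest verifier accepts $\sigma$.

  If $x\in L$, then $\sigma(q)$ is negligibly close to the honest strategy for every $q$.
  So $\eta$ is at least $c$ minus a negligible amount,
  and $\sigma$ is $\varepsilon'$-consistent for a negligible $\varepsilon'$.
  If $x\notin L$ and $\eta\ge c-\gamma$, then $\sigma$ is not $\varepsilon$-consistent,
  since otherwise Lemma~\ref{lem:half} would give a strategy
  accepted with probability at least $c/2-\gamma/2-9\gamma/20>s$.

  This yields a constant-round proof for the complement of $L$.
  The verifier estimates $\eta$ to within $\gamma/4$
  and accepts if the estimate is below $c-\gamma/2$.
  Otherwise the prover names a set $S$ and triples $q,q'$ that agree on $S$.
  The verifier sends $\lceil|x|/\varepsilon^2\rceil$ independent samples,
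  each drawn from $\sigma_S(q)$ or $\sigma_S(q')$ according to a secret fair coin.
  It accepts if the prover guesses at least a $1/2+\varepsilon/4$ fraction of the coins.
  If the two distributions are more than $\varepsilon$ apart,
  each guess can be made correct with probability $1/2+\varepsilon/2$ or more.
  If they are negligibly close, the samples are negligibly far from being independent of the coins.
  The Chernoff bound gives completeness and soundness, so $L\in\coAM$.
\end{proof}

\section{Asynchronous verifiers}\label{sec:seven}

An asynchronous verifier breaks the three-prover protocol:
it learns $\alpha$ from $P$ and then chooses $u=v+\alpha$.
We need a way to generate the indices that still satisfies Lemma~\ref{lem:sound},
but in which no order of questioning makes $i=j$ likely.

With coordinates indexed by $\nu\in\ZZ_3$, define $\omega\colon\FF_2^3\to\FF_2^3$ by
\[
  \omega_\nu(o)=(1+o_{\nu+1})\,o_{\nu+2}.
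\]
This is the process of Ara\'ujo, Feix, Baumeler and Wolf~\cite{BW16}.
The first claim is a form of its logical consistency.

\begin{claim}\label{claim:uniform}
  Three no-signaling provers receive the bits of a uniform $v\in\FF_2^3$
  and answer with the bits of $o\in\FF_2^3$.
  Then $v+\omega(o)$ is uniform.
\end{claim}

\begin{proof}
  We have $\omega(o)=0$ if $o$ is $000$ or $111$.
  Otherwise $\omega(o)$ is the unit vector $\mathbf e_\nu$
  for the unique $\nu$ with $(o_{\nu+1},o_{\nu+2})=(0,1)$.
  The event $\omega(o)=\mathbf e_\nu$ does not involve $o_\nu$,
  so its probability does not depend on $v_\nu$.
  For every $d\in\FF_2^3$, therefore,
  \begin{align*}
    8\Pr[v+\omega(o)=d]
    &=\Pr[\omega(o)=0\mid v=d]+\sum_\nu\Pr[\omega(o)=\mathbf e_\nu\mid v=d+\mathbf e_\nu]\\
    &=\Pr[\omega(o)=0\mid v=d]+\sum_\nu\Pr[\omega(o)=\mathbf e_\nu\mid v=d]=1.\qedhere
  \end{align*}
\end{proof}

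\begin{claim}\label{claim:causal}
  Let $o,o'\in\FF_2^3$ be uniform and independent.
  A player chooses six bits $u_\nu,v_\nu$ adaptively and in any order.
  It learns $o_\nu$ after choosing $u_\nu$, and $o'_\nu$ after choosing $v_\nu$.
  Then $u+\omega(o)=v+\omega(o')$ with probability at most $63/64$.
\end{claim}

\begin{proof}
  It suffices to find one losing pair $(o,o')$ for each deterministic player.
  Run the player on $o=o'=000$.
  Let $\nu$ be the first coordinate for which both $u_\nu$ and $v_\nu$ get chosen.
  At that moment, at least one of $o_{\nu+2}$ and $o'_{\nu+2}$ has not been revealed.
  Changing that bit to $1$ leaves $u_\nu+v_\nu$ unchanged
  and flips $\omega_\nu(o)+\omega_\nu(o')$.
  So the player loses one of the two runs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
  Let $T=64\lambda$ and $b=3T$.
  One prover plays $P$ as in the basic scheme.
  The role $Q$ is played by a team $Q_0,Q_1,Q_2$, and $R$ by a team $R_0,R_1,R_2$.
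  Besides $g_0$ and $g_1$, the honest provers share uniform $o_t,o'_t\in\FF_2^3$ for $1\le t\le T$.
  They also share two independent uniformly random decompositions into lines,
  \[
    g_0=\zeta_0+\zeta_1+\zeta_2=\zeta'_0+\zeta'_1+\zeta'_2 .
  \]

  Each team member begins with $T$ exchanges of single bits.
  In the $t$th of these, $Q_\nu$ receives a uniform bit $u_{t,\nu}$ and answers $o_{t,\nu}$,
  while $R_\nu$ receives a uniform bit $v_{t,\nu}$ and answers $o'_{t,\nu}$.
  The indices are
  \[
    i=\bigl(u_t+\omega(o_t)\bigr)_{t\le T},\qquad j=\bigl(v_t+\omega(o'_t)\bigr)_{t\le T}.
  \]
  Let $i^{(\nu)}$ agree with $i$ in the positions $(t,\nu)$ and be zero elsewhere,
  and define $j^{(\nu)}$ in the same way.
  The honest $Q_\nu$ knows $i^{(\nu)}$, and the honest $R_\nu$ knows $j^{(\nu)}$.

  Next $Q_\nu$ sends $A_\nu=\zeta_\nu+i^{(\nu)}g_1$.
  For $\nu\ne0$, the prover $R_\nu$ sends $B_\nu=\zeta'_\nu+j^{(\nu)}g_1$.
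  The prover $R_0$ receives $\beta_1,\dots,\beta_r$
  and sends $B_0=\zeta'_0+j^{(0)}g_1+\ell$ block by block.
  The verifier computes $i$ and $j$ from the bits exchanged,
  puts $A=\sum_\nu A_\nu$ and $B=\sum_\nu B_\nu$,
  and checks \eqref{eq:checkQ} and \eqref{eq:checkR}.
  The honest $A$ and $B$ are those of the basic scheme, so the completeness is $1$.

  \emph{Soundness.}
  Condition on all messages exchanged with $P$ and the team $Q$,
  and on the first $t-1$ exchanges with each $R_\nu$.
  These exchanges form an ideal.
  By \eqref{eq:ns}, $v_t$ is still uniform,
  and the $t$th answers of the team $R$ follow a one-round no-signaling strategy.
  By Claim~\ref{claim:uniform}, $v_t+\omega(o'_t)$ is uniform.
  Since this holds for each $t$, condition (a) of Lemma~\ref{lem:sound} is satisfied.
  Condition (b) follows by exchanging the teams.

  \emph{Zero knowledge.}
  Fix the questions and all bits $o_t,o'_t$.
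  The honest triples $(A_\nu)$ and $(B_\nu)$ are then uniformly random
  decompositions of $A$ and $B$, conditionally independent of each other and of $P$'s answer.
  So for each team and each block,
  the first two shares to be sent are uniform and independent of everything seen before,
  whatever the values of the bits.
  The third share is determined by them and that block of $A$ or $B$.
  When it is due, all three members have finished their $T$ exchanges of bits,
  so the index of the team is known from the messages.

  The simulator answers each exchange of bits with a fresh uniform bit,
  and sends uniform first and second shares.
  It obtains $P$'s answer, and the blocks needed for third shares,
  from the machine of Lemma~\ref{lem:sim}.
  The blocks of $B$ are needed in increasing order, as that lemma requires.
  The simulation is thus exact until a collision occurs.

  It remains to bound the probability that $i=j$ in the simulation.
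  The verifier plays $T$ copies of the game of Claim~\ref{claim:causal},
  interleaved in some way, and $i=j$ means that it wins all of them.
  At any moment, let $V_t$ be the best probability of winning copy $t$
  from the position reached in that copy.
  An exchange of bits changes only one $V_t$,
  and does not increase it in expectation, because the answer is a fresh uniform bit.
  Other exchanges change no $V_t$.
  So $\prod_tV_t$ is a supermartingale, and it equals $1$ if all copies are won.
  This has probability at most $(63/64)^T\le2^{-\lambda}$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Unless the polynomial hierarchy collapses,
relativistic statistical zero knowledge for $\NP$ with no-signaling soundness
needs exactly three provers.
We end with some variations that our proofs do not settle.
\begin{itemize}
\item
  \emph{A verifier that relays messages.}
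  Theorem~\ref{thm:two} binds the verifier and the provers by the same schedule.
  If two provers are isolated by shielding,
  the verifier can pass on one prover's answer to the other
  although they cannot signal directly.
  Claim~\ref{claim:complete} still holds in that model,
  but the real view need not satisfy $\Delta=0$.
  We do not know whether such protocols go beyond $\SZK$.
\item
  \emph{Fewer provers for asynchronous verifiers.}
  We do not know whether seven is optimal in Theorem~\ref{thm:seven},
  or whether a constant number of rounds is enough.
  Our construction uses two teams of three
  because classical processes without causal order need three parties~\cite{BW16}.
\item
  \emph{Slightly signaling provers.}
  Lemma~\ref{lem:sound} applies the no-signaling condition to an exponentially rare event.
  For three provers and one round, some such sensitivity is unavoidable.
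  The protocol in the proof of Theorem~\ref{thm:half} shows that
  soundness against all $\varepsilon$-consistent families,
  with $\varepsilon$ and $c-s$ inverse polynomials, forces the language into $\coAM$.
  It is open whether many rounds allow inverse-polynomial signaling to be tolerated.
\end{itemize}

\end{document}
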